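\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}

\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}

\begin{document}

\title{On the generalised obliquity theorem\\ for just infinite profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An infinite profinite group is called just infinite when its non-trivial closed normal subgroups are all open. Reid showed in \cite{Rei} that this happens exactly when each open subgroup contains all but finitely many of the open normal subgroups; the pro-$p$ case is due to Barnea, Gavioli, Jaikin-Zapirain, Monti and Scoppola \cite{BGJMS}. We give a short direct proof of Reid's theorem from compactness and the modular law. The finiteness property of normal Frattini quotients on which the original proof depends is recovered as a consequence.
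\end{abstract}

\paragraph{NB} `Subgroup' always means `closed subgroup'. Results of Reid are numbered as in the arXiv versions of the papers cited.

\section{Introduction}

\paragraph{Definitions} Let $G$ be a profinite group. Call $G$ \emph{just infinite} if the trivial subgroup has infinite index in $G$ and no other normal subgroup does. For an open subgroup $H$ of $G$, write $\mcK_H$ for the set of open normal subgroups of $G$ that do not lie in $H$.

\medskip

Our purpose is to give an elementary proof of Theorem A of \cite{Rei}.

\begin{thma}[Generalised obliquity theorem]
For an infinite profinite group $G$, these three conditions are equivalent:

(i) $G$ is just infinite;

(ii) $\mcK_H$ is finite whenever $H$ is an open subgroup of $G$;

(iii) $\mcK_H$ is finite for all $H$ in some family $\mcF$ of open subgroups with $\bigcap \mcF = 1$.
\end{thma}

For pro-$p$ groups this is Theorem 36 of \cite{BGJMS}. The difficulty lies in passing from (i) to (ii).

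\medskip

Reid's proof works with the \emph{normal Frattini subgroup} $\Phi^\lhd(H)$, the intersection of the maximal open normal subgroups of $H$, by methods related to those of Zalesskii \cite{Zal}. It first decomposes a profinite group with trivial normal Frattini subgroup as a Cartesian product of finite simple groups. Together with Wilson's theorem that a just infinite profinite group has no non-trivial finite subnormal subgroup \cite{Wil}, this shows that $\Phi^\lhd(H)$ is open for every open subgroup $H$. That makes a certain graph of normal subgroups locally finite, so that K\H{o}nig's lemma extracts an infinite descending chain from any infinite $\mcK_H$. Finally, such a chain is excluded by compactness. The later papers \cite{ReiNV} and \cite{ReiInv} quote the theorem from \cite{Rei}, and we know of no earlier proof of the general case by another route.

Of these steps we keep only the last. The idea is to count normal subgroups locally: each point $x$ outside $H$ has a neighbourhood that meets only finitely many of them. To find it, we take a minimal member $L$ of $\mcK_H$ \emph{inside the normal closure of $x$}, and observe that any normal subgroup passing close enough to $x$ contains $L$. Since $G \setminus H$ is compact, (ii) follows.

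\medskip

Two ingredients are already in Reid's work, and both are proved again below. The exclusion of descending chains is Lemma 2.5 of \cite{Rei}. Minimal subgroups such as $L$ appear in the critical pairs of \cite{ReiNV} and as the narrow subgroups of \cite{ReiInv}, and our use of the modular law is essentially Lemma 3.2 of \cite{ReiInv} (see also Lemma 3.3 there). Those two papers use such subgroups alongside Theorem A to construct inverse systems. What we add is the local counting argument, which turns them into a proof of the theorem itself.

The argument also gives a criterion for a single open subgroup of an arbitrary profinite group (Corollary \ref{local}). In Corollary \ref{frattini} we deduce the openness of $\Phi^\lhd(H)$ from Theorem A, reversing the original order of proof.

\section{The generalised obliquity theorem and two consequences}

Apart from compactness, we use only the following basic facts about a profinite group: the open normal subgroups form a base of neighbourhoods of $1$; a subgroup is open exactly when it has finite index; and each normal subgroup is the intersection of the open normal subgroups containing it.

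\begin{proof}[Proof of Theorem A]
Assume (i), and fix an open subgroup $H$. Then
\begin{equation}\label{star}
\text{every normal subgroup of $G$ not contained in $H$ is open.} \tag{$*$}
\end{equation}
Thus $\mcK_H$ consists of all the normal subgroups that meet the compact set $G \setminus H$. To prove (ii), it is therefore enough to show that each $x \in G \setminus H$ has an open neighbourhood meeting only finitely many normal subgroups.

There is no infinite chain $K_1 > K_2 > \dots$ in $\mcK_H$. Otherwise the nested non-empty compact sets $K_i \setminus H$ would have a common point, so $\bigcap K_i$ would belong to $\mcK_H$ despite having infinite index.

Now let $x \in G \setminus H$. The smallest normal subgroup $N$ containing $x$ belongs to $\mcK_H$, so by the previous paragraph $N$ contains a minimal member $L$ of $\mcK_H$. Choose an open normal subgroup $U$ of $G$ with $U \le L \cap H$, and let $K$ be any normal subgroup of $G$ that meets $xU$. Then $KU$ is a normal subgroup containing $x$, so $U \le L \le N \le KU$, and the modular law gives
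\[ L = (K \cap L)U. \]
As $H$ contains $U$ but not $L$, it cannot contain $K \cap L$. So $K \cap L \in \mcK_H$, and $K \ge L$ by the minimality of $L$. Since $G/L$ is finite, only finitely many normal subgroups meet $xU$. This proves (ii).

\medskip

Given (ii), the family of all open subgroups satisfies (iii). Given (iii), let $N \ne 1$ be a normal subgroup and choose $H \in \mcF$ with $N \not\le H$. The open normal subgroups containing $N$ all lie in the finite set $\mcK_H$, so their intersection $N$ is open. This proves (i).
\end{proof}

The proof treats one subgroup $H$ at a time, and so yields the following. For finitely generated pro-$p$ groups, compare Lemma 7.1 of \cite{ReiSyl}.

\begin{cor}\label{local}
Let $H$ be an open subgroup of an arbitrary profinite group $G$. Then $\mcK_H$ is finite if and only if $H$ contains every normal subgroup of $G$ of infinite index.
\end{cor}

\begin{proof}
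The second condition is \eqref{star}, which is all that was used to show that $\mcK_H$ is finite. Conversely, if $\mcK_H$ is finite, then a normal subgroup not contained in $H$ is an intersection of members of $\mcK_H$, and hence is open.
\end{proof}

Part (ii) of the next result is Corollary 2.3 (ii) of \cite{Rei}, the main input to the original proof of Theorem A. Write $\ell(F)$ for the composition length of a finite group $F$.

\begin{cor}\label{frattini}
In a just infinite profinite group $G$:

(i) for each $n$, only finitely many open normal subgroups $K$ satisfy $\ell(G/K) \le n$;

(ii) $\Phi^\lhd(H)$ is open for every open subgroup $H$.
\end{cor}

\begin{proof}
(i) Being infinite, $G$ has arbitrarily long chains of open normal subgroups, so $\ell(G/U) > n$ for some open normal subgroup $U$. If $\ell(G/K) \le n$, then $K \not\le U$, so $K$ lies in the finite set $\mcK_U$.

\medskip

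(ii) Let $C$ be the core of $H$ in $G$, let $h = |G:H|$, and let $M$ be a maximal open normal subgroup of $H$. The group $C/(C \cap M)$ is isomorphic to a normal subgroup of $H/M$, so it is simple or trivial. Since $H$ normalises $C \cap M$, this subgroup has at most $h$ conjugates in $G$, each normal in $C$ with simple or trivial quotient. Their intersection $D$ is open and normal in $G$. Intersecting them one at a time gives a series from $C$ to $D$ with at most $h$ factors, each simple or trivial, so $\ell(G/D) \le \ell(G/C) + h$. By (i) there are finitely many possibilities for $D$, and hence for $M \ge D$. Thus $\Phi^\lhd(H)$ is an intersection of finitely many open subgroups.
\end{proof}

\end{document}
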